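# Small subgraphs in the trace of a random walk: all thresholds, and a comparison with percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time at which any fixed graph appears in the trace of a random walk on a binomial or a regular random graph of growing degree. For graphs containing a cycle, this extends the main theorem of Krivelevich and Michaeli to the optimal range of densities and answers their question about random regular graphs. For forests we find thresholds that depend on the degree, which answers another of their questions in the negative. We also prove that on every connected graph, a walk much longer than the maximal hitting time contains bounded-size configurations with asymptotically the same probability as bond percolation.

## 1. Introduction

The *trace* $\Gamma_t$ of a simple random walk $X_0,X_1,\dots$ on a graph $G$ consists of the edges traversed in the first $t$ steps. We consider two random hosts, and always assume $d\to\infty$:

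* $G=G(n,p)$, with $d=np$;
* the uniform random $d$-regular graph $G=G_{n,d}$, with $p=d/n$.

The walk starts at a uniform vertex, and stays there if that vertex is isolated. Probabilities refer to both the graph and the walk, and "whp" means with probability $1-o(1)$. We call $t^*$ a *threshold* for $H$ if $\mathbb P(H\subseteq\Gamma_t)$ tends to $0$ for $t\ll t^*$ and to $1$ for $t\gg t^*$. Let $m_0=m_0(H)=\max_{H'\subseteq H}e(H')/v(H')$.

### Previous results

Krivelevich and Michaeli [12] proved the following.

1. If $H$ contains a cycle, $G=G(n,p)$, and $p\ge n^{-1/m_0+\varepsilon}$ for a fixed $\varepsilon>0$, then $n^{2-1/m_0}$ is a threshold for $H$.
2. If $G=K_n$, then a tree with $2\rho$ vertices of odd degree has threshold $n^{1-1/\rho}$. The threshold of a forest is the largest threshold of its components.

They asked whether (1) holds on random regular graphs, and whether (2) holds on $G(n,p)$ for $p\ge n^{-1+\varepsilon}$. They also proposed studying other expanders.

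To my knowledge these are the best previous results on small subgraphs of the trace. Related work treats quasirandomness of the trace on dense hosts [1], and its Hamiltonicity on random [7] and pseudorandom [3] hosts.

### New results

**Theorem A.** *Let $H$ be a fixed graph containing a cycle. The following hold in both models.*

*(a) If $p\gg n^{-1/m_0}$, then $n^{2-1/m_0}$ is a threshold for $H$.*

*(b) If $m_0>1$, then for all $p=p(n)$ and $t=t(n)$,*
$$\mathbb P(H\subseteq\Gamma_t)=\mathbb P\Big(H\subseteq G\big(n,\;p(1-e^{-2t/(nd)})\big)\Big)+o(1).$$

*(c) If $d\ge n^\eta$ and $t\sim cn$ for fixed $\eta,c>0$, then for every $k\ge3$,*
$$\mathbb P(C_k\subseteq\Gamma_t)\to1-\exp\Big(-\frac{(1+2c)^k-1}{2k}\Big).$$

The range in (a) is optimal. If $p=O(n^{-1/m_0})$, then $G(n,p)$ itself is $H$-free with probability bounded away from zero [8, Chapter 3].

Part (b) gives the probability inside the critical window. For example, let $H$ be strictly balanced with $m_0>1$, let $p\gg n^{-1/m_0}$, and let $t\sim cn^{2-1/m_0}$. The classical Poisson law [8, Chapter 3] then gives the limit $1-\exp(-(2c)^{e(H)}/|\mathrm{Aut}\,H|)$. Part (c) shows that this formula, and hence (b), fails for cycles.

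Let $\mathrm{odd}(J)$ be the number of odd-degree vertices of a graph $J$. For a tree $T$ with at least one edge, put $\rho=\mathrm{odd}(T)/2$ and
$$j_r(T)=\min\{|D|:D\subseteq E(T),\ \mathrm{odd}(T-D)\le2r\},\qquad t_T=\min_{1\le r\le\rho}n^{1-1/r}d^{\,j_r(T)/r}.$$
Note that $j_r(T)=0$ for $r\ge\rho$.

**Theorem B.** *In both models, a fixed forest $F$ without isolated vertices has threshold $t_F=\max_Tt_T$, where $T$ ranges over the components of $F$.*

For example, the thresholds of $K_{1,3}$ and $K_{1,5}$ are
$$\min\{d,\ n^{1/2}\}\qquad\text{and}\qquad\min\{d^3,\ (nd)^{1/2},\ n^{2/3}\}.$$
Corollary 5 shows that the forest question of [12] has a negative answer for every tree other than a path.

The third theorem concerns an arbitrary host. Write $G_q$ for the graph obtained by keeping each edge of $G$ independently with probability $q$. Write $\tau_v$ for the hitting time of $v$.

**Theorem C.** *Let $G$ be a connected graph with $n\ge2$ vertices and $m$ edges, and let $h=\max_{u,v}\mathbb E_u\tau_v$. Let $\mathcal S$ be any family of nonempty edge sets of size at most $\ell$. Let $\Phi(x)$ be the probability that $G_{1-e^{-x}}$ contains a member of $\mathcal S$. Then for every starting vertex, every $t\ge1$ and every $0<\varepsilon\le1/2$,*
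$$\Phi\big((1-\varepsilon)t/m\big)-\delta\ \le\ \mathbb P(\Gamma_t\text{ contains a member of }\mathcal S)\ \le\ \Phi\big((1+\varepsilon)t/m\big)+\delta,$$
*where $\delta=\min\{12^\ell,2n\}\,e^{-\varepsilon^2t/(64h)}$. Moreover, this probability differs from $\Phi(t/m)$ by at most $\varepsilon\ell+\delta$.*

So for bounded $\ell$, the trace and percolation agree up to $o(1)$ as soon as $t\gg h$. This condition cannot be weakened, by Theorem A(c) with $G=K_n$. A $d$-regular graph with second eigenvalue $\lambda<d$ has $h\le2n/(1-\lambda/d)$, so on every regular expander the condition holds when $t\gg n$.

The factor $2n$ in $\delta$ comes from a union bound over vertices, in the spirit of Barber and Long [1]. The main point is the alternative $12^\ell$, which is independent of $n$ and can be used long before the walk covers the graph.

**Laziness.** The walk in [12] stays at $v$ with probability $1/(\deg v+1)$. Theorems A and B hold for that walk too. Whp $\deg X_0\ge d/2$. Since $\deg+1$ is an invariant measure, the probability that $\deg X_0\ge d/2$ and a given step is lazy is at most $2/d$. Hence whp only $o(t)$ of the first $t$ steps are lazy, and this affects none of the statements.

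## 2. Proof of Theorem C

We prove a slightly more general statement, which is needed below the connectivity threshold of $G(n,p)$.

**Theorem C′.** *Let $U\subseteq V(G)$ with $|U|\ge2$, and suppose every member of $\mathcal S$ lies in $G[U]$. Put $\nu=\sum_{u\in U}\deg u$. Theorem C remains true with $h=\max_{u,v\in U}\mathbb E_u\tau_v$, with $m$ replaced by $\nu/2$, and with $\Gamma_t$ replaced by the trace $\Gamma$ up to and including the $t$-th step that starts in $U$.*

Throughout this section, $s_0=t/\nu$ and $b=\varepsilon t/(64h)$.

### The coupling

We use a Poissonized form of the list model of [1]. Each edge $uv$ gives two arcs, $(u,v)$ and $(v,u)$. Put an independent rate-one Poisson process on $(0,\infty)$ on every arc, and call the whole configuration $\Pi$. We call the position of a point its *height*.

A continuous-time walk $Y$ moves from $u$ to $v$ when its total time spent at $u$ reaches the height of a point on $(u,v)$. It jumps at rate one along each incident edge, so its jump chain is simple random walk. Stop $Y$ at its $t$-th jump from a vertex of $U$, and let $L_v$ be the total time it has then spent at $v$. The edge $uv$ belongs to $\Gamma$ exactly when $(u,v)$ has a point of height at most $L_u$, or $(v,u)$ has a point of height at most $L_v$.

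Let $y_e$ be the height of the lowest point on the two arcs of $e$, and let $W_s=\{e:y_e\le s\}$. Then $W_s$ is distributed as $G_{1-e^{-2s}}$.

### Local times with planted points

**Lemma 1.** *Add $k\ge0$ fixed points of distinct heights to $\Pi$, and run the walk on the enlarged configuration. Then for $v\in U$ and $z\ge\varepsilon$,*
$$\mathbb P\big(L_v\le(1-\varepsilon)s_0\big)\le2^{k+1}e^{-2b\varepsilon},\qquad\mathbb P\big(L_v\ge(1+z)s_0\big)\le2^{k+1}e^{-2bz}.$$

*Proof.* For the ordinary discrete walk, let $A=\sum_{i=0}^{\tau_v}\mathbf 1\{X_i\in U\}$. Waiting for the first visit to $U$ shows that $\mathbb E_xA\le h+1\le2h$ for every vertex $x$. Expanding $A^j$ over ordered times and applying the Markov property gives Kac's bound
$$\mathbb E_xA^j\le j!\,(2h)^{j-1}\,\mathbb E_xA.$$
An excursion from $v$ makes $\nu/\deg v$ visits to $U$ in expectation, so $\sum_{x\sim v}\mathbb E_xA=\nu$.

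For $|\theta|\le1/(16h)$, put
$$f(x)=\mathbb E_xe^{\theta A},\qquad\psi(\theta)=\sum_{x\sim v}(f(x)-1).$$
The bounds above and Jensen's inequality give
$$e^{-1/8}\le f\le\tfrac87,\qquad|\psi(\theta)-\theta\nu|\le\nu\sum_{j\ge2}|\theta|^j(2h)^{j-1}\le4h\theta^2\nu.\tag{1}$$
Also $f(v)=e^\theta$. Conditioning on the first step when $x\ne v$, we obtain for all $x$
$$\sum_{y\sim x}\big(e^{\theta\mathbf 1_U(x)}f(y)-f(x)\big)=\psi(\theta)f(x)\mathbf 1\{x=v\}.\tag{2}$$

Now consider the walk on the enlarged configuration. By time $\sigma$, suppose it has made $N(\sigma)$ jumps from vertices of $U$, used $\kappa(\sigma)$ added points, and spent time $L_v(\sigma)$ at $v$. Set
$$Z(\sigma)=2^{-\kappa(\sigma)}f(Y_\sigma)\exp\big(\theta N(\sigma)-\psi(\theta)L_v(\sigma)\big).$$
The points of $\Pi$ still cause jumps at rate one along each incident edge. So by (2), $Z$ has zero drift between uses of added points. A jump caused by an added point multiplies $Z$ by at most $\frac12\cdot\frac87e^{1/8}e^{1/16}<1$. Hence $Z$ is a nonnegative supermartingale.

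Our stopping time is almost surely finite, so optional stopping and (1) yield
$$\mathbb E\exp\big(\theta t-\psi(\theta)L_v\big)\le2^{k+1}.$$

Take $\theta=\varepsilon/(16h)$. By (1), both $\psi(\theta)$ and $-\psi(-\theta)$ lie between $(1-\varepsilon/4)\theta\nu$ and $(1+\varepsilon/4)\theta\nu$. Therefore:

* if $L_v\le(1-\varepsilon)s_0$, then $\theta t-\psi(\theta)L_v\ge\theta t\varepsilon/2=2b\varepsilon$;
* if $L_v\ge(1+z)s_0$, then $-\theta t-\psi(-\theta)L_v\ge\theta tz/2=2bz$.

Markov's inequality, applied with $\theta$ and with $-\theta$, completes the proof. ∎

### Summing over first members

A union bound over $\mathcal S$ is useless, because the expected number of members present can be arbitrarily large. We therefore order $\mathcal S=(S_1,S_2,\dots)$ and look only at the first member present. A similar device is used to compress decision lists in [15].

Let $E_i(s)$ be the event that $W_s\cup S_i$ contains no $S_j$ with $j<i$, and let $g_i(s)=\mathbb P(E_i(s))$. This event is decreasing and depends only on edges outside $S_i$.

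Since $W_s$ is a union of two independent copies of $W_{s/2}$, we have $g_i(s)\le g_i(s/2)^2$. Since at most one member is the first in $W_{s/2}$,
$$\sum_i(1-e^{-s})^{|S_i|}g_i(s/2)\le1.\tag{3}$$

Let $B(\Pi,\mathbf y)$ be a condition on the configuration and on the vector $\mathbf y=(y_e)_{e\in S_i}$. We claim that
$$\mathbb P\big(E_i(s)\cap B\big)\le g_i(s/2)\sum_{\mathbf a}\int_{(0,\infty)^{S_i}}e^{-\sum_ey_e}\;\mathbb P\big(B(\Pi^{\mathbf a,\mathbf y},\mathbf y)\big)^{1/2}\,d\mathbf y.\tag{4}$$
Here $\mathbf a$ ranges over the $2^{|S_i|}$ choices of an arc $a_e$ of each $e\in S_i$. The configuration $\Pi^{\mathbf a,\mathbf y}$ is $\Pi$ with a point of height $y_e$ added on each $a_e$.

To prove (4), let $V_{\mathbf y}$ be the event that, for each $e\in S_i$, the process $\Pi$ has no point on $e$ below height $y_e$. By the multivariate Mecke formula [13, Theorem 4.4], the left side of (4) equals
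$$\sum_{\mathbf a}\int\mathbb P\big(V_{\mathbf y}\cap E_i(s)\cap B(\Pi^{\mathbf a,\mathbf y},\mathbf y)\big)\,d\mathbf y.$$
By independence, $\mathbb P(V_{\mathbf y}\cap E_i(s))=e^{-2\sum_ey_e}g_i(s)$. Now (4) follows from Cauchy–Schwarz.

Below we apply Lemma 1 to each of the at most $2\ell$ vertices of $S_i$, and use $(2\ell\cdot2^{\ell+1})^{1/2}\le3^\ell$. Write $y^*=\max_{e\in S_i}y_e$.

**Lower bound.** Let $s=(1-\varepsilon)s_0$. Suppose $W_s$ contains a member but $\Gamma$ does not, and let $S_i$ be the first member in $W_s$. Then $E_i(s)$ holds, $y^*\le s$, and $L_v<s$ for some vertex $v$ of $S_i$. By (4), Lemma 1 and (3), the probability of this is at most
$$3^\ell e^{-b\varepsilon}\sum_ig_i(s/2)\big(2(1-e^{-s})\big)^{|S_i|}\le6^\ell e^{-b\varepsilon}.$$

**Upper bound.** Let $s=(1+\varepsilon)s_0$. We may assume $b\ge\ell$, since otherwise $12^\ell e^{-b\varepsilon}>1$.

Suppose $\Gamma$ contains a member but $W_s$ does not, and let $S_i$ be the first member in $W_s\cup\Gamma$. Then $E_i(s)$ holds and $y^*>s$. The edge attaining $y^*$ lies in $\Gamma$, so $L_v\ge y^*$ for some vertex $v$ of $S_i$.

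By Lemma 1 with $z=\varepsilon+(y^*-s)/s_0$, the square root in (4) is at most
$$3^\ell e^{-b\varepsilon}e^{-b(y^*-s)/s_0}\le3^\ell e^{-b\varepsilon}\prod_{e\in S_i}e^{-(y_e-s)_+/s}.$$
Each edge then contributes the factor
$$2\int_0^\infty e^{-y-(y-s)_+/s}\,dy=2\Big(1-e^{-s}+\frac{se^{-s}}{1+s}\Big)\le4(1-e^{-s}).$$
Summing over $i$ with (3) bounds the probability by $12^\ell e^{-b\varepsilon}$.

**The remaining assertions.** Lemma 1 with $k=0$ and a union bound show that, except with probability $4ne^{-2b\varepsilon}$, every $v\in U$ has $|L_v-s_0|<\varepsilon s_0$. In that case $W_{(1-\varepsilon)s_0}\subseteq\Gamma\subseteq W_{(1+\varepsilon)s_0}$ inside $G[U]$. Since $\min\{1,4ne^{-2b\varepsilon}\}\le2ne^{-b\varepsilon}$, this gives the other alternative in $\delta$.

Finally, thinning a random graph by a factor $\alpha\le1$ preserves any given member with probability at least $\alpha^\ell$. As $1-e^{-\alpha x}\ge\alpha(1-e^{-x})$, we get
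$$\Phi(\alpha x)\ge\alpha^\ell\,\Phi(x).\tag{5}$$
Hence $|\Phi((1\pm\varepsilon)x)-\Phi(x)|\le\varepsilon\ell$. This proves Theorems C′ and C. ∎

## 3. The random hosts

We pass to subsequences freely when separating ranges of $d$ and $t$. We use the following known facts.

**(F1)** In both models, $\mathbb P(J\subseteq G)=(1+o(1))p^{e(J)}$ for each labelled graph $J\subseteq K_n$ of bounded size. For $G_{n,d}$ with $d=o(n)$, this is proved in [9]. For $d=\Theta(n)$, it follows by symmetry from (F2) and the subgraph counts of quasirandom graphs [4].

Consequently the usual moment calculations [8, Chapter 3] apply to the number $N$ of copies of a fixed graph $H$ in $G_q$. If $pq\ll n^{-1/m_0}$, then whp $N=0$. If $pq\gg n^{-1/m_0}$, then $\mathbb EN^2\sim(\mathbb EN)^2$.

**(F2)** Whp the nontrivial eigenvalues of the transition matrix of $G_{n,d}$ are $O(d^{-1/2})$ in absolute value. See [6, 16], and take complements for $d>n/2$. In $G(n,p)$ with $d\gg\log n$, whp they are $O(\sqrt{\log n/d})$ [5], and all degrees are $(1+o(1))d$.

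**(F3)** If $d\gg\log n$, there are $p_\pm\sim d/n$ and a coupling with $G(n,p_-)\subseteq G_{n,d}\subseteq G(n,p_+)$ whp [2]. We use this only for the regular case of Theorem A(b).

We also use standard facts about the effective resistance $R$ (see [14]). It is a metric, it does not increase when edges are added, and it is the minimal energy of a unit flow. We have $\mathbb E_u\tau_v\le2e(G)R(u,v)$. A walk from $u$ makes $\deg(u)R(u,v)$ visits to $u$ in expectation before $\tau_v$.

Finally, $R\le2/\lambda_2$, where $\lambda_2$ is the second smallest Laplacian eigenvalue. Cheeger's inequality gives $\lambda_2\ge a^2/(2\Delta)$ for a graph with edge expansion $a$ and maximum degree $\Delta$.

**Lemma 2.** *There are constants $c,C>0$, an event $\mathcal E$ of probability $1-o(1)$, and a vertex set $U$, the last two determined by $G$, with the following properties.*

*(i) On $\mathcal E$ we have $e(G)\le nd$, and all $u,v\in U$ satisfy $d/2\le\deg u\le2d$ and $R(u,v)\le C/d$.*

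*(ii) For $J\subseteq K_n$ of bounded size, any vertex $v$, and large $n$, we have $\mathbb P(\mathcal E,\ v\notin U\mid J\subseteq G)\le e^{-cd}$.*

*In particular, whp $|U|=(1-o(1))n$ and $X_0\in U$. If $d\ge\log^2n$, then whp $U=V(G)$.*

*Proof.* For $G_{n,d}$, take $U=V(G)$ and use (F2).

For $G(n,p)$, split the vertices into halves $V_0,V_1$. We first find an expander in each $G[V_i]$ by a standard pruning argument (see [10]). Put $n'=|V_i|$. By Chernoff's and Markov's inequalities, whp both of the following hold:

* any two disjoint subsets of $V_i$ of size at least $n'/10$ are joined by more than $dn'/500$ edges;
* the set $V'$ of vertices with degree at most $2d$ in $G[V_i]$ has size at least $0.9n'$.

Take a largest $S\subseteq V'$ with $|S|\le0.7n'$ and $e(S,V'\setminus S)\le d|S|/500$. The first property forces $|S|<n'/10$, so $U_i=V'\setminus S$ has at least $0.8n'$ vertices. By maximality of $S$, every nonempty $A\subseteq U_i$ with $|A|\le|U_i|/2$ has $e(A,U_i\setminus A)>d|A|/500$. By Cheeger's inequality, all resistances within $G[U_i]$ are $O(1/d)$.

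Put $v\in V_i$ into $U$ if $d/2\le\deg v\le2d$ and $v$ has at least $d/4$ neighbours in $U_{1-i}$. The sets $U_0,U_1$ do not depend on the edges between $V_0$ and $V_1$. Given $G[V_0]$, $G[V_1]$ and $J\subseteq G$, the number of these neighbours therefore dominates $\mathrm{Bin}(\lceil0.39n\rceil,p)$. Chernoff's inequality, applied to this variable and separately to $\deg v$, proves (ii) for the event that $U_0$ and $U_1$ exist.

Let $\mathcal E$ be the event that they exist, that $e(G)\le nd$, and that $U\cap U_0\ne\emptyset$. It holds whp.

Let $v\in U\cap V_i$ and $w\in U_{1-i}$. Split a unit flow equally among the neighbours of $v$ in $U_{1-i}$, and continue to $w$ along optimal flows in $G[U_{1-i}]$. By convexity its energy is $O(1/d)$, so $R(v,w)=O(1/d)$. The triangle inequality, through a vertex of $U\cap U_0$, now gives (i). ∎

Since the degree measure is invariant, on $\mathcal E$ we have, for all $i$ and $v$,
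$$\mathbb P(X_0\in U,\ X_i=v\mid G)\le\frac{2\deg v}{nd}.\tag{6}$$

## 4. Proof of Theorem A(a) and (b)

### The case $m_0>1$

Put $q=1-e^{-2t/(nd)}$. We claim that
$$\mathbb P(H\subseteq\Gamma_t)=\mathbb P(H\subseteq G_q)+o(1).\tag{7}$$

If $d<\log^2n$, then whp $H\not\subseteq G$ by (F1), and (7) is trivial. Otherwise, by Lemma 2, whp $G$ is connected with maximal hitting time $O(n)$. Also whp $e(G)\sim nd/2$. For $t\ge n\log n$, Theorem C and (5) give (7). For smaller $t$, both probabilities in (7) are at most their values at $t=\lceil n\log n\rceil$. These values are $o(1)$, since then $pq=O(\log n/n)\ll n^{-1/m_0}$.

As $pq=\Theta(\min\{p,t/n^2\})$, part (a) follows from (7) and (F1).

In the binomial model $G_q$ is distributed as $G(n,pq)$, which gives (b). In the regular model, (F3) places $G_q$ between $G(n,p_-q)$ and $G(n,p_+q)$ whp. By the thinning argument for (5), changing the edge probability by a factor $1+o(1)$ changes the probability of containing $H$ by $o(1)$. This gives (b) again.

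### The case $m_0=1$, $t\gg n$

Let $t'=\lfloor t/2\rfloor$ and $q=1-e^{-t'/(nd)}$. Then $dq\to\infty$. By (F1), whp $G_q$ contains $(1+o(1))\mu$ copies of $H$, where $\mu$ is their expected number. By Lemma 2(ii), the expected number of copies with a vertex outside $U$, on $\mathcal E$, is $o(\mu)$. So whp $H\subseteq G_q[U]$.

On $\mathcal E$, the set $U$ lies in one component, hitting times within $U$ are $O(n)$, and $\nu\le2nd$. Apply Theorem C′ to that component and to the copies of $H$ in $G[U]$. It shows that whp the trace contains $H$ once $t'$ steps have started in $U$.

Lemma 2(ii), with $J$ a single edge, gives
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{v\notin U}\deg v\Big]=o(nd).$$
By (6), whp only $o(t)$ of the first $t$ steps start outside $U$. Hence whp $H\subseteq\Gamma_t$.

### The case $m_0=1$, $t\ll n$

The graph $H$ contains some cycle $C_k$. By (F1) and Lemma 2, whp $\mathcal E$ holds, $|U|\ge n/2$, and every $k$-cycle of $G$ lies in $U$. Fix such a graph $G$.

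For $u\in U$, let $a(u)=\sum_{i<t}\mathbb P_u(X_i=u)$. From any starting vertex, the expected number of visits to $u$ before time $t$ is at most $a(u)$. Some $w\in U$ has $\mathbb P_u(\tau_w<t)\le t/|U|\le1/2$. Splitting the visits to $u$ at time $\tau_w$ gives
$$a(u)\le\deg(u)R(u,w)+a(u)/2.$$
Thus $a(u)/\deg u\le2C/d$. So from any starting vertex, a given edge of $G[U]$ is traversed within $t$ steps with probability at most $4C/d$.

To cover a given $k$-cycle, the walk must first reach it and then traverse its edges in one of $k!$ orders. By (6) and the strong Markov property, the probability that $X_0\in U$ and the cycle is covered by time $t$ is at most
$$\frac{4kt}{n}\,k!\Big(\frac{4C}{d}\Big)^k.$$
The expected number of $k$-cycles in $G$ is $O(d^k)$. Therefore $\mathbb P(C_k\subseteq\Gamma_t)=O(t/n)+o(1)=o(1)$. ∎

## 5. Patterns, and the proof of Theorem A(c)

In this section $d\ge n^\eta$ for a fixed $\eta>0$. Let $P$ be the transition matrix, $\pi$ its stationary distribution, and $\lambda_*$ the largest absolute value of a nontrivial eigenvalue. Recall that $|P^s(x,y)/\pi(y)-1|\le\lambda_*^s/\min\pi$ [14, Chapter 12].

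By (F2), there is a constant $K$ for which the following event $\mathcal G$ holds whp: all degrees are $(1+o(1))d$, and
$$|P^s(x,y)/\pi(y)-1|\le n^{-2}\quad\text{for all }x,y\text{ and all }s\ge K.\tag{8}$$

Fix $G\in\mathcal G$. Prescribe $r$ walks in $G$ of bounded total length $\Lambda$, and time intervals for them separated by at least $K$ steps. The initial distribution is $(1+o(1))\pi$ pointwise. So the probability that $X$ follows all the prescribed walks is
$$(1+o(1))\,n^{-r}d^{-\Lambda}.\tag{9}$$

We next use a variant of the decomposition into runs in [12]. Take a set of boundedly many steps of $X$, and fill in every gap of fewer than $K$ steps. The resulting maximal intervals are called *blocks*. The *pattern* of the set is the isomorphism type of the sequence of walks followed in the blocks. There are boundedly many possible patterns.

Suppose a pattern consists of $r$ walks with total length $\Lambda$, whose union is the graph $J$. By (F1) and (9), its expected number of occurrences, on $\mathcal G$, is
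$$O\big(t^r\,n^{v(J)}p^{e(J)}\,n^{-r}d^{-\Lambda}\big)=O\big((t/n)^r\,n^{v(J)-e(J)}\,d^{\,e(J)-\Lambda}\big).\tag{10}$$

*Proof of Theorem A(c).* Let $Z$ count the sets of $k$ steps, among the first $t$, whose edges form a $k$-cycle. Then $C_k\subseteq\Gamma_t$ exactly when $Z>0$. We compute the $j$-th factorial moment of $Z$ on $\mathcal G$.

Take an ordered $j$-tuple of distinct such sets, and consider the pattern of their union. Every component of $J$ contains a cycle, so $v(J)\le e(J)\le\Lambda$. By (10), the pattern contributes $o(1)$ unless $v(J)=e(J)=\Lambda$.

Suppose these equalities hold. Then no edge is used twice in the blocks, and every component of $J$ is unicyclic. So the $j$ cycles are distinct and lie in different components. Each block is a trail that begins and ends with an edge of the cycle of its component, and so it cannot use a bridge. Hence $J$ is a disjoint union of $j$ cycles, and the blocks decompose it into directed trails. Conversely, following such a decomposition at separated times produces such a tuple.

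There are $\binom kr2^r$ decompositions of $C_k$ into $r\ge1$ directed trails: choose $r$ cutting vertices and a direction for each piece. A decomposition of all $j$ cycles into $r$ trails can be placed in time in $(1+o(1))t^r$ ways. So by (9), each ordered $j$-tuple of disjoint $k$-cycles of $G$ contributes
$$(1+o(1))\,d^{-jk}\Big(\sum_{r=1}^k\binom kr(2c)^r\Big)^j.$$

Let $N_j$ be the number of these tuples of cycles. By (F1), $\mathbb EN_j\sim(d^k/2k)^j$ and $\mathbb EN_j^2\sim(\mathbb EN_j)^2$. Cauchy–Schwarz then gives $\mathbb E[N_j\mathbf 1_{\mathcal G}]\sim\mathbb EN_j$.

Thus the $j$-th factorial moment tends to $\lambda^j$, where $\lambda=((1+2c)^k-1)/(2k)$. So $Z$ converges in distribution to a Poisson variable with mean $\lambda$. ∎

## 6. Proof of Theorem B

**Lemma 3.** *Let $T$ be a tree and let $r\ge1$.*

*(i) There are $r$ walks in $T$, possibly of length zero, that together use $j_r(T)$ edges exactly twice and all other edges exactly once.*

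*(ii) Let $J\supseteq T$ be a connected graph that is the union of $r$ walks, and let $\beta=e(J)-v(J)+1$. Then at least $j_{r+\beta}(T)$ edges of $T$ are traversed at least twice in total.*

*Proof.* (i) Double the edges of a set $D$ attaining $j_r(T)$. The resulting connected multigraph has at most $2r$ odd vertices, so by Euler's theorem it decomposes into at most $r$ trails.

(ii) Let $D$ be the set of edges of $J$ traversed an even number of times. Then $\mathrm{odd}(J-D)\le2r$. Extend $T$ to a spanning tree $S$ of $J$. Since $S$ omits $\beta$ edges, $\mathrm{odd}(S-D)\le2r+2\beta$.

Now reduce $S$ to $T$ by deleting leaves. If the edge at the deleted leaf is in $D$, no parity changes. Otherwise one odd vertex disappears and one other vertex changes parity. In neither case does the number of odd vertices increase. So $\mathrm{odd}(T-D)\le2(r+\beta)$, and hence $|D\cap E(T)|\ge j_{r+\beta}(T)$. ∎

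Let $\ell=e(F)$ and $\eta=1/(4\ell+8)$. We treat two ranges of $d$ separately.

### 6.1. The range $d\ge n^\eta$

**Below the threshold.** Suppose $1\le t\ll t_T$ for a component $T$. In particular $t\le n$. If $T\subseteq\Gamma_t$, choose one traversal of each edge of a copy of $T$, and form the pattern of these steps. Its graph $J$ is connected and contains $T$.

Let $\beta=e(J)-v(J)+1$. Lemma 3(ii) gives $\Lambda-e(J)\ge j_{r+\beta}(T)$. Put $r'=\min\{r+\beta,\rho\}$. Since $1/n\le t/n\le1$, the bound (10) is at most a constant times
$$n\,(t/n)^{r+\beta}d^{-j_{r+\beta}(T)}\le n\,(t/n)^{r'}d^{-j_{r'}(T)}\le(t/t_T)^{r'}=o(1).$$
Summing over the patterns shows that whp $T\not\subseteq\Gamma_t$.

**Above the threshold.** Suppose $t\gg t_F$. Since $t_F\ll n$, we may assume $t\le n$. Fix $G\in\mathcal G$.

Take $\Theta(t)$ segments of the walk, each of length $2\ell$ and each preceded by $K$ unused steps. By (8), up to total variation error $o(1)$, we may treat them as independent stationary walks.

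For each component $T$, choose $r$ attaining the minimum in $t_T$, and take walks $w_1,\dots,w_r$ from Lemma 3(i). Allocate to each of these walks, for each component, its own group of $N=\Theta(t)$ segments.

We find the components one at a time. Call an $r$-tuple of segments, one from each group of $T$, *successful* if they begin with $\varphi(w_1),\dots,\varphi(w_r)$, for some embedding $\varphi:T\to G$ that avoids the copies already found. A successful tuple determines $\varphi$, and there are $(1+o(1))nd^{e(T)}$ allowed embeddings. So the number $Z$ of successful tuples satisfies
$$\mathbb EZ=\Theta\big(N^r\cdot nd^{e(T)}\cdot n^{-r}d^{-e(T)-j_r(T)}\big)=\Theta\big((t/t_T)^r\big)\to\infty.$$

Tuples with no common segment are independent. Condition on one tuple being successful, with embedding $\varphi$. Consider the tuples that share with it exactly the segments indexed by a nonempty set $I\subseteq\{1,\dots,r\}$.

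The embedding for such a tuple must agree with $\varphi$ on the forest $T_I=\bigcup_{i\in I}w_i$, which has at least $e(T_I)+1$ vertices. Since $T$ is connected, there are $O(d^{e(T)-e(T_I)})$ such embeddings. The conditional expected number of successful tuples of this kind is therefore
$$O\Big(d^{\,e(T)-e(T_I)}\,(N/n)^{r-|I|}\,d^{-\sum_{i\notin I}|w_i|}\Big)=O(1),$$
where $|w_i|$ is the length of $w_i$. Here we used that $N\le n$, and that the walks $w_i$ with $i\notin I$ cover $E(T)\setminus E(T_I)$.

Hence $\operatorname{Var}Z=O(\mathbb EZ)$, and whp $Z>0$. Doing this for each component gives $F\subseteq\Gamma_t$ whp.

### 6.2. The range $d<n^\eta$

Here $d^\ell\le n^{1/4}$, so $t_T=d^{\,j_1(T)}$ for each component $T$. Put $t_1=\lceil d^{\ell+1}\rceil$. Since $t_1\gg t_F$, it suffices to consider $t\le t_1$.

**Lemma 4.** *Whp the vertices visited by time $t_1$ have degrees in $[d/2,2d]$, and the edges of $G$ incident with them form a tree.*

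*Proof.* Reveal the neighbourhood of each vertex when it is first visited. Stop if its degree is outside $[d/2,2d]$, or if it has a previously unrevealed edge to a vertex already discovered. Until then, the revealed graph $J$ has $O(t_1d)=o(n)$ vertices and edges.

Given the history, an unrevealed pair $uv$ is an edge with probability at most $2p$. This is clear in $G(n,p)$. In the regular model, $G$ is conditionally uniform among the $d$-regular graphs containing $J$, and we use the standard switching (as in [9, 11]).

Suppose $uv\in E(G)$. Choose an oriented edge $xy\notin E(J)$ with both ends outside the closed neighbourhoods of $u$ and $v$, and replace $uv,xy$ by $ux,vy$. There are at least $nd-2e(J)-4d(d+1)\ge nd/2$ choices. Each resulting graph contains $J$ and arises in at most $d^2$ ways. This gives the bound $2d/n$.

The probability of stopping is therefore $O(t_1^2dp)+t_1e^{-\Omega(d)}$. This is $o(1)$, since $d^{2\ell+4}\le n^{1/2}$ and $d\to\infty$. ∎

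The *parent* of a visited vertex other than $X_0$ is the vertex from which it was first entered. Call a step *up* if it goes to the parent of the current vertex, and *new* if it goes to an unvisited vertex. On the event of Lemma 4, the trace is a tree rooted at $X_0$. Up steps decrease the depth by one, and all other steps increase it by one.

**Below the threshold.** We prove the following for every fixed tree $T$, whether or not it is a component of $F$.

$(*)$ *If $j=j_1(T)\ge1$, $t\le t_1$ and $t\ll d^j$, then whp $T\not\subseteq\Gamma_t$.*

This suffices, since for $j=0$ there is nothing to prove.

Let $M=e(T)+4j$. Given $G$ and the past, a step from a vertex of degree at least $d/2$ is up with probability at most $2/d$. So, except with probability $t\binom Mj(2/d)^j+o(1)=o(1)$, every interval of at most $M$ steps before time $t$ contains fewer than $j$ up steps.

An interval of $s\ge M$ steps then contains fewer than $2js/M$ up steps. It therefore increases the depth by more than $s(1-4j/M)\ge e(T)$. Depths within a copy of $T$ differ by at most $e(T)$, so all visits to a copy lie in one interval of fewer than $M$ steps.

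On the other hand, apply Lemma 3(ii) with $J=\Gamma_t$, $r=1$ and $\beta=0$. At least $j$ edges of the copy are traversed at least twice, and each of them is traversed by an up step. This contradiction proves $(*)$.

**Above the threshold.** We have $j_1(K_{1,\ell+4})=\ell+2$. So $(*)$ shows that whp $\Gamma_{t_1}$ has maximum degree at most $\ell+3$.

Call a time $i$ *normal* if $\deg X_i\in[d/2,2d]$ and at most $\ell+3$ neighbours of $X_i$ have been visited so far. By Lemma 4 and the degree bound, whp all times up to $t_1$ are normal. At a normal time, given $G$ and the past, the next step is new with probability at least $1/2$. If $X_i\ne X_0$, it is up with probability at least $1/(2d)$.

For a component $T$, take the walk from Lemma 3(i) with $r=1$. Since $T$ is a tree, its first traversal of an edge is new, and a second traversal is up. Record its steps as a word in the letters "new" and "up", and prefix one extra "new". This word has bounded length and contains exactly $j_1(T)$ letters "up". If $X$ follows the word during some interval, it traces a copy of $T$ on vertices first visited in that interval.

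Allocate $\Theta(t)$ intervals of the required length to each component, with all intervals disjoint. Call an interval *successful* if $X$ follows the word in it, or if it contains a time that is not normal. Given $G$ and the past, an interval allocated to $T$ is successful with probability $\Omega(d^{-j_1(T)})$.

If $t\gg t_F$, then whp every component has a successful interval. Whp all times are normal, so these intervals give copies of all the components. The copies are vertex-disjoint, because their vertices were first visited in disjoint intervals. This completes the proof of Theorem B. ∎

### 6.3. When the threshold of the complete graph persists

**Corollary 5.** *Let $T$ be a tree with $2\rho\ge4$ vertices of odd degree, and let $\gamma$ be the least distance between two of them. If $d=\Omega(n^{1/(\rho\gamma)})$, then $n^{1-1/\rho}$ is a threshold for $T$. If $d\ll n^{1/(\rho\gamma)}$, then the threshold is $o(n^{1-1/\rho})$.*

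*Proof.* Any $D\subseteq E(T)$ decomposes into edge-disjoint paths with distinct endpoints. Deleting one of these paths lowers the number of odd vertices only if both its endpoints are odd in $T$, and then lowers it by two. Hence $j_r(T)\ge(\rho-r)\gamma$. Deleting a shortest path between two odd vertices gives equality for $r=\rho-1$.

The ratio of the $r$-th term in the definition of $t_T$ to $n^{1-1/\rho}$ is $\big(d^{\,j_r(T)}n^{-(\rho-r)/\rho}\big)^{1/r}$. Both claims now follow from Theorem B. ∎
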